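# Joins and ear decompositions in regular matroids: the constant is below 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Bérczi and Nalam proved that the ear parameter $\eta$ and the maximum join size $\mu$ of a connected regular matroid satisfy $\eta\le 6\mu-2$. We prove $\eta\le 2.95\mu-1$, and hence $\eta\le3\mu-2$, for the larger class of binary matroids with no Fano minor. The coefficient drops to $2.45$ when circuits of size at most three generate the cycle space. We also show that no coefficient below $1.787$ is possible, even for cographic matroids.

## 1. Results

A *join* of a matroid $M$ on $E$ is a set $J\subseteq E$ with $|J\cap C|\le |C|/2$ for every circuit $C$. Let $\mu(M)$ be the maximum size of a join.

Let $M$ be connected with $|E|\ge2$. An *ear decomposition* is a sequence of circuits $C_1,\dots,C_t$ covering $E$ with the following property. For $i\ge2$, the circuit $C_i$ meets both $D_{i-1}=C_1\cup\dots\cup C_{i-1}$ and its complement, and $C_i\setminus D_{i-1}$ is inclusionwise minimal among such circuits. The sets $P_i=C_i\setminus D_{i-1}$, with $D_0=\emptyset$, are the *lobes*. They satisfy $\sum_i(|P_i|-1)=r(M)$.

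Let $\varphi(M)$ be the minimum number of lobes of even size, and put
$$\eta(M)=\frac{r(M)+\varphi(M)}2=\min\sum_i\lfloor |P_i|/2\rfloor ,$$
where the minimum is over all ear decompositions.

**Previous results.** Frank [4] proved that $\eta=\mu$ for graphic matroids. Bai, Bérczi and Nalam [1] proved:

- $\mu\le\eta$ for binary matroids;
- $\eta\le c_0\mu$ for cographic matroids, where $c_0\approx5.42$;
- $\eta\le r\le 6\mu-2$ for regular matroids, which is their main theorem;
- $\eta/\mu=5/4$ for $M^*(K_{4,4})$.

They asked for the least constant $c_{\rm reg}$ such that $\eta\le c_{\rm reg}\,\mu$ for all connected regular matroids, and in particular whether $c_{\rm reg}\le2$. Their results give $1.25\le c_{\rm reg}\le6$. I know of no later improvement.

**New results.**

**Theorem 1.** Let $M$ be a binary matroid of positive rank with no $F_7$ minor, for example a regular matroid. Then
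$$r(M)\le 4.9\,\mu(M)-2. \tag{1}$$
If $M$ is connected and has at least two elements, then
$$\eta(M)\le 2.95\,\mu(M)-1,\qquad\text{and in particular}\qquad \eta(M)\le3\mu(M)-2. \tag{2}$$

The inequality $\eta\le3\mu-2$ is an equality for a triangle. It fails for $F_7$, which has $\eta=2$ and $\mu=1$. So the $F_7$-minor-free matroids form the largest minor-closed class of binary matroids in which it holds.

Most of the improvement comes from the next theorem, which replaces the bound $\varphi\le r$ used in [1].

**Theorem 2.** Let $M$ be a connected binary matroid with at least two elements. Take an ear decomposition with $\varphi(M)$ even lobes, and choose one element from each even lobe. The chosen elements form a join. Hence $\varphi(M)\le\mu(M)$.

**Theorem 3.** Let $M$ be as in (2), and suppose that circuits of size at most three generate its cycle space. Then $\eta(M)\le2.45\,\mu(M)-\frac12$.

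**Theorem 4.** There are $2$-connected cubic graphs $G_1,G_2,\dots$ such that
$$\liminf_{k\to\infty}\frac{\eta(M^*(G_k))}{\mu(M^*(G_k))}\ \ge\ \frac{\pi}{3\arccos(5/6)}\ >\ 1.787 .$$

Together, Theorems 1 and 4 give
$$1.787<c_{\rm reg}\le 2.95 .$$
Theorem 3 applies to cographic matroids of $2$-connected cubic graphs, since vertex stars generate the cut space. For that class the best constant lies between $1.787$ and $2.45$. Whether $c_{\rm reg}\le2$ is not decided here.

## 2. Preliminaries

All matroids below are binary. A *cycle* is a possibly empty disjoint union of circuits. The cycles form a vector space under symmetric difference, and this space has $2^{r(M)}$ cosets in $\mathbb F_2^E$. The cycles of $M/X$ are the sets $C\setminus X$, where $C$ is a cycle of $M$.

A set $J$ is a join if and only if $|J\triangle C|\ge|J|$ for every cycle $C$, that is, if and only if $J$ has minimum size in its coset. This gives the covering-radius description of $\mu$ (see [1, 10]). In a binary representation of $M$, $\mu(M)$ is the least $k$ such that every vector of the column space is a sum of at most $k$ columns. In particular:

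- a matroid of positive rank has $\mu\ge1$;
- simplification does not change $\mu$;
- adding a column without increasing the rank does not increase $\mu$.

The next lemma is the argument used for 2-sums and 3-sums in [1], stated for an arbitrary partition.

**Lemma 5.** If $(X,Y)$ is a partition of $E$, then $\mu(M)\ge\mu(M/X)+\mu(M/Y)$.

*Proof.* Let $C$ be a circuit of $M$. Then $C\cap Y$ is a cycle of $M/X$, and $C\cap X$ is a cycle of $M/Y$. So the union of a join of $M/X$ and a join of $M/Y$ contains at most half of $C$. ∎

## 3. Even lobes give a join

Let $N$ be a binary matroid without coloops. Its contractions also have no coloops.

A *cycle sequence* of $N$ is an ordered partition $(P_1,\dots,P_t)$ of $E(N)$, with empty parts allowed, in which each $P_i$ is a cycle of $N/(P_1\cup\dots\cup P_{i-1})$. It is a *circuit sequence* if each $P_i$ is a circuit of that contraction. Its *cost* is $\sum_i\lfloor|P_i|/2\rfloor$. Let $h(N)$ be the minimum cost of a cycle sequence, and call a sequence of this cost *optimal*.

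A part $P$ containing a circuit $C$ of the relevant contraction can be replaced by the two parts $C$ and $P\setminus C$. This does not increase the cost, so an optimal circuit sequence exists.

Cycle sequences are not subject to the connectivity condition of ear decompositions. We first show that dropping this condition does not change the optimum.

**Lemma 6.** Let $\mathcal U$ be a proper subspace of the cycle space of $N$. Some optimal circuit sequence has $P_1\notin\mathcal U$.

*Proof.* Given an optimal circuit sequence, put $D_i=P_1\cup\dots\cup P_i$. Let $\mathcal C_i$ be the space of cycles of $N$ contained in $D_i$, so that $\dim\mathcal C_i=i$. Let $j$ be the least index with $\mathcal C_j\not\subseteq\mathcal U$. Choose the sequence to minimize $j$, and suppose that $j\ge2$.

The minor $(N|D_j)/D_{j-2}$ has exactly three nonempty cycles. They have the form
$$P_{j-1}=A\cup B,\qquad A\cup P_j,\qquad B\cup P_j,$$
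where $A$ and $B$ are disjoint.

If $A$ or $B$ is empty, interchange $P_{j-1}$ and $P_j$. This gives another optimal circuit sequence.

Otherwise all three cycles are circuits. We may then replace $(A\cup B,\,P_j)$ by $(A\cup P_j,\,B)$ or by $(B\cup P_j,\,A)$. One of these replacements has at least as many odd parts as the original pair:

- If $|A|+|B|+|P_j|$ is odd, each of the three pairs has exactly one odd part.
- If this sum and $|P_j|$ are both even, the original pair has no odd part.
- If this sum is even and $|P_j|$ is odd, then $|A|$ or $|B|$ is odd, and the corresponding replacement has two odd parts.

That replacement does not increase the cost, so it is again optimal.

In either case, the new space $\mathcal C'_{j-1}$ contains a cycle meeting $P_j$. Hence $\mathcal C_{j-1}+\mathcal C'_{j-1}=\mathcal C_j$. Since $\mathcal C_{j-1}\subseteq\mathcal U$, we get $\mathcal C'_{j-1}\not\subseteq\mathcal U$. This contradicts the choice of $j$. ∎

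**Lemma 7.** If $M$ is connected and binary with $|E|\ge2$, then $h(M)=\eta(M)$.

*Proof.* The lobes of an ear decomposition form a cycle sequence, so $h(M)\le\eta(M)$.

For the converse, take an optimal circuit sequence. Its first part is a circuit of $M$ and serves as the first ear. Suppose that its first $i$ parts are the lobes of circuits $C_1,\dots,C_i$ satisfying the ear conditions, and that their union $D$ is not $E$. The remaining parts form an optimal sequence of $M/D$.

The cycles of $M\setminus D$ form a subspace $\mathcal U$ of the cycle space of $M/D$. This subspace is proper, since otherwise $M\setminus D=M/D$ and $M$ would be disconnected. By Lemma 6, we can choose the remaining parts so that $P_{i+1}\notin\mathcal U$.

Write $P_{i+1}=C_{i+1}\setminus D$, where $C_{i+1}$ is a circuit of $M$. This circuit meets $D$ because $P_{i+1}\notin\mathcal U$. The minimality condition holds because $P_{i+1}$ is a circuit of $M/D$. By induction we obtain an ear decomposition of cost $h(M)$. ∎

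**Proof of Theorem 2.** Let $P_1,\dots,P_t$ be the lobes, let $J$ be the chosen set, and let $C$ be a circuit of $M$. By Lemma 7, the lobes have total cost $h(M)$.

The sets $P_i\setminus C$ form a cycle sequence of $M/C$. Passing from $P_i$ to $P_i\setminus C$ never increases the cost of a part, and it lowers the cost of every even lobe that meets $C$. Therefore
$$h(M/C)\le h(M)-|J\cap C|.$$
Putting $C$ in front of an optimal sequence of $M/C$ gives
$$h(M)\le |C|/2+h(M/C).$$
Adding the two inequalities yields $|J\cap C|\le|C|/2$. ∎

## 4. Counting cosets of the cut space of a cubic graph

Throughout this section, $z=1/8$. For a family $\mathcal F$ of sets, write $w(\mathcal F)=\sum_{J\in\mathcal F}z^{|J|}$. For a graph $H$, let $Z(H)$ be the value of $w$ on the family of all matchings of $H$.

Davies, Jenssen, Perkins and Roberts [3] proved that, for every positive $z$, a $d$-regular simple graph $G$ on $n$ vertices satisfies $Z(G)\le Z(K_{d,d})^{n/(2d)}$. Here $Z(K_{3,3})=1+9z+18z^2+6z^3=619/256$. So for cubic $G$,
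$$\ln Z(G)\le \frac n6\ln\frac{619}{256}<0.14716\,n. \tag{3}$$

Every join of $M^*(G)$ is a matching, because vertex stars are cuts of size three. We improve on (3) by also accounting for different matchings that lie in the same coset. Corrections of this kind have been used in first-moment bounds for random cubic graphs; see Lichev and Mitsche [5]. Here the graph is not random.

**Proposition 8.** Let $G$ be a cubic graph with $n$ vertices and girth at least five. There is a family $\mathcal L$ of joins of $M^*(G)$ that is closed under taking subsets, contains exactly one member of each coset of the cut space, and satisfies
$$\ln w(\mathcal L)\le0.1342\,n .$$

*Proof.* Let $m=3n/2$ be the number of edges.

**Step 1: forbidden pairs.** Order the edges, and give the $i$th edge length $2^{m+1}+2^i$. Distinct edge sets have distinct total lengths, and a set with fewer edges is shorter. Let $\mathcal L$ consist of the shortest member of each coset. Its members are joins, and hence matchings.

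The family $\mathcal L$ is closed under taking subsets. Indeed, if $I\subseteq J$ and $I'$ is a shorter member of the coset of $I$, then $(J\setminus I)\triangle I'$ is a shorter member of the coset of $J$.

For an edge $e=xy$, let $K_e$ be the four-edge cut $\delta(\{x,y\})$. Let $a$ be the last edge of $K_e$ in the order. Let $c,c'$ be the two edges of $K_e$ at the end of $e$ that is not on $a$. Call $\{a,c\}$ and $\{a,c'\}$ the *pairs of $e$*.

Each of these pairs is longer than its complement in $K_e$, which lies in the same coset. So no member of $\mathcal L$ contains a pair. By the girth assumption, $|K_e\cap K_{e'}|\le1$ for $e\ne e'$. In particular, the $2m=3n$ pairs are distinct.

**Step 2: choosing the order.** For a pair $p$ of $e$, let $d(p)$ be the number of pairs of other edges that have an edge in common with $p$. We claim that, for some order, the average of $d(p)$ is at most $48/7$.

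Order the edges by independent uniform labels in $[0,1]$. For $f\in K_e$, let $\ell(f,e)$ be the number of pairs of $e$ containing $f$. This number is $2$ if $f$ is last in $K_e$. It is $0$ if the other edge of $K_e$ at the same end of $e$ is last. Otherwise it is $1$. Given that $f$ has label $s$, its mean is therefore
$$2s^3+\tfrac23(1-s^3)=\tfrac23(1+2s^3).$$
If $f\in K_e\cap K_{e'}$ with $e\ne e'$, then $\ell(f,e)$ and $\ell(f,e')$ are independent given $s$. Hence
$$\mathbb E[\ell(f,e)\ell(f,e')]=\frac49\int_0^1(1+2s^3)^2\,ds=\frac87 .$$
Each edge $f$ lies in four of the cuts $K_e$, which gives twelve ordered choices of $(e,e')$. Thus $\mathbb E\sum_p d(p)=12m\cdot\frac87=2m\cdot\frac{48}{7}$, proving the claim. Fix such an order.

**Step 3: the effect of one pair.** Start with the family of all matchings. Process the edges $e$ one at a time, in any sequence, each time discarding the matchings that contain a pair of $e$. The final family contains $\mathcal L$.

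Let $\mathcal F$ be the family just before $e$ is processed, and let $p$ be a pair of $e$. Let $k(p)$ be the number of previously processed pairs having an edge in common with $p$. We claim that
$$\frac{w(\{J\in\mathcal F:p\subseteq J\})}{w(\mathcal F)}\ \ge\ \frac{16}{2601}\left(\frac{44}{49}\right)^{k(p)}. \tag{4}$$

Let $S_0$ consist of the nine edges incident with the four vertices of the path $p+e$. Let $S$ consist of $S_0$ together with the edges that form a previously processed pair with an edge of $p$. We also regard these edge sets as subgraphs. Let $\mathcal F'$ be the family of members of $\mathcal F$ that contain no edge of $S$.

If $I\in\mathcal F'$, then $I\cup p\in\mathcal F$. So the numerator in (4) is at least $z^2w(\mathcal F')$. Every member of $\mathcal F$ is the union of a matching of $S$ and a member of $\mathcal F'$. So the denominator is at most $Z(S)\,w(\mathcal F')$. It remains to bound $Z(S)$.

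The graph $S_0$ is a three-edge path with $2,1,1,2$ pendant edges at its successive vertices, except that some leaves may coincide. Such coincidences only remove matchings. Splitting according to whether the middle edge is used gives
$$Z(S_0)\le\bigl((1+2z)(1+z)+z\bigr)^2+z(1+2z)^2=\frac{2601}{1024}.$$

There are at most $k(p)$ edges in $S\setminus S_0$, and each has an end in $V(S_0)$. Add them one at a time. Suppose that $f$ is added to the current graph $H$ at a vertex $u\in V(S_0)$, and let $u'$ be a neighbour of $u$ in $H$. Since $u'$ has degree at most two in $H-u$,
$$Z(H)\ge Z(H-u)+zZ(H-u-u')\ge\Bigl(1+\frac z{1+2z}\Bigr)Z(H-u)=\frac{11}{10}Z(H-u).$$
Consequently $Z(H+f)\le Z(H)+zZ(H-u)\le\frac{49}{44}Z(H)$. Thus $Z(S)\le\frac{2601}{1024}\left(\frac{49}{44}\right)^{k(p)}$, which proves (4).

**Step 4: summing.** No matching contains both pairs of one edge. Using (4) and $\ln(1-x)\le-x$, we obtain, for every processing sequence,
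$$\ln w(\mathcal L)\le\ln Z(G)-\frac{16}{2601}\sum_p\left(\frac{44}{49}\right)^{k(p)}.$$

Now process the edges at independent uniform times in $[0,1]$. Given that $e$ is processed at time $t$, a pair $p$ of $e$ has $\mathbb E\,k(p)=t\,d(p)$. Apply Jensen's inequality first to $k(p)$ and then to the average over $p$. This gives
$$\mathbb E\sum_p\left(\frac{44}{49}\right)^{k(p)}\ge3n\int_0^1\left(\frac{44}{49}\right)^{48t/7}dt=3n\,\frac{1-e^{-b}}{b}>3n\cdot0.707,$$
where $b=\frac{48}7\ln\frac{49}{44}=0.7380\ldots$ Finally, $\frac{48}{2601}\cdot0.707>0.01304$. So (3) gives
$$\ln w(\mathcal L)<(0.14716-0.01304)\,n<0.1342\,n. \qquad ∎$$

## 5. Proof of Theorem 1

We use two standard results of Seymour [9]; see also [8, Chapters 12 and 13].

- **(S1)** A $3$-connected binary matroid with no $F_7$ minor is regular or is isomorphic to $F_7^*$.
- **(S2)** A $3$-connected regular matroid $M$ is graphic, cographic or isomorphic to $R_{10}$, or its ground set has a partition $(X,Y)$ with $|X|,|Y|\ge4$ and $r(X)+r(Y)-r(M)=2$.

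The reduction to the basic classes follows [1].

Suppose that (1) fails, and let $M$ be a counterexample of minimum rank. We may assume that $M$ is simple. Write $r=r(M)$ and $\mu=\mu(M)$.

If $\mu=1$, every nonzero vector of the column space is a column. As there is no $F_7$ minor, $r\le2$, and (1) holds. So every counterexample has $\mu\ge2$ and $r\ge8$.

**Step 1: $M$ is cographic.** For a partition $(X,Y)$ of $E$, put $\lambda=r(X)+r(Y)-r$. Then
$$r(M/X)=r(Y)-\lambda,\qquad r(M/Y)=r(X)-\lambda .$$
Suppose that $\lambda\le2$ and $r(X),r(Y)>\lambda$. Both contractions then have positive rank less than $r$. Minimality and Lemma 5 give
$$r=r(M/X)+r(M/Y)+\lambda\le4.9\mu-4+2,$$
a contradiction.

In a simple binary matroid, sets of at least $1$, $2$ and $4$ elements have rank at least $1$, $2$ and $3$, respectively. Hence $M$ is $3$-connected and has no partition as in (S2). Since $r\ge8$, it is neither $F_7^*$ nor $R_{10}$. So $M$ is graphic or cographic.

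Suppose that $M$ is the graphic matroid of a connected graph on $r+1$ vertices. Choose a vertex set of even size at least $r$. Its indicator vector lies in the column space of the incidence matrix, and it is not a sum of fewer than $r/2$ columns. So $r\le2\mu$, and (1) holds. Therefore $M$ is cographic.

**Step 2: reduction to a cubic graph of girth at least five.** Write $M=M^*(G)$, where $G$ is a simple connected graph of minimum degree at least three.

A vertex of degree at least four can be split into two adjacent vertices of degree at least three. This adds one element to the cographic matroid without changing its rank, so $\mu$ does not increase. Repeating the operation, we may assume that $G$ is cubic and that $M=M^*(G)$ is still a counterexample of minimum rank. Then $G$ has $n=2r-2$ vertices and $m=3r-3$ edges.

Suppose that $X$ is the edge set of a circuit of $G$ with $|X|\le4$. Then $X$ is a cocircuit of $M$, so $M/(E\setminus X)$ has rank one. Lemma 5 gives $\mu(M/X)\le\mu-1$. Also $0<r-4\le r(M/X)<r$. By minimality, $r-4\le4.9(\mu-1)-2$, which implies (1). So $G$ has girth at least five.

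**Step 3: counting.** Applying minimality to the contraction of one nonloop element gives $r-1\le4.9\mu-2$. Hence $m\le15\mu-6$.

Take $\mathcal L$ from Proposition 8, and let $N_j$ be the number of its members of size $j$. Then $\sum_{j=0}^{\mu}N_j=2^r$.

At most $m-3j$ edges can be added to a matching of size $j$. Since $\mathcal L$ is closed under taking subsets, $(j+1)N_{j+1}\le(m-3j)N_j$. As $\mu\ge2$, this gives
$$N_\mu\le12N_{\mu-1},\qquad N_{\mu-1}\le24N_{\mu-2}.$$
Consequently
$$
\begin{aligned}
8^\mu w(\mathcal L)-1.73\cdot2^r&=\sum_{j=0}^{\mu}(8^{\mu-j}-1.73)N_j\\
&\ge-0.73N_\mu+6.27N_{\mu-1}+62.27N_{\mu-2}\\
&\ge-2.49N_{\mu-1}+62.27N_{\mu-2}\ \ge\ 0 .
\end{aligned}
$$
Taking logarithms and using Proposition 8, we get
$$r\ln2+\ln1.73\le\mu\ln8+0.1342\,(2r-2).$$
Now $\ln2>0.6931$, $\ln8<2.0795$ and $\ln1.73>0.548$. Hence $0.4247\,r\le2.0795\,\mu-0.8164$, which implies $r<4.9\mu-1.9$.

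So $10r<49\mu-19$, and by integrality $10r\le49\mu-20$. This contradicts the choice of $M$ and proves (1).

**Step 4: the bound on $\eta$.** By Theorem 2 and (1), every $M$ as in (2) satisfies
$$\eta=\frac{r+\varphi}2\le\frac{(4.9\mu-2)+\mu}2=2.95\mu-1<3\mu-1 .$$
Since $\eta$ is an integer, $\eta\le3\mu-2$. ∎

## 6. Proof of Theorem 3

We use alternating forms in characteristic two, following the approach to ear decompositions of Szegedy and Szegedy [11].

Let $K$ be an infinite field of characteristic two. For a binary matroid $N$, let $W\subseteq K^{E(N)}$ be the $K$-span of the rows of a binary representation. For $x$ in the $K$-span of the cycles, define
$$B_x(u,v)=\sum_e x_eu_ev_e\qquad(u,v\in W).$$

Assume that circuits of size at most three generate the cycle space of $N$. This property is inherited by contractions. A circuit of size one or two gives the zero form. A triangle containing $e$ and $f$ gives the form $u_ev_f+u_fv_e$. So every $B_x$ is a linear combination of these alternating forms of rank two. Let $2\nu$ be the maximum rank of $B_x$, and put $g(N)=r(N)-\nu$.

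**Step 1: $\eta(M)\le g(M)$.** We use Lovász's algebraic formulation of linear matroid parity [6]: if a linear combination of the forms $a_i\wedge b_i$ has rank $2\nu$, then some $\nu$ of the pairs $(a_i,b_i)$ together consist of $2\nu$ linearly independent vectors.

So $M$ has $\nu$ triangles whose union has rank $2\nu$. Begin a circuit sequence with these triangles, at total cost $\nu$. Since $\lfloor|P|/2\rfloor\le|P|-1$ for nonempty $P$, the remaining parts cost at most $r(M)-2\nu$. Lemma 7 gives $\eta(M)\le g(M)$.

**Step 2: passing to a minimal contraction.** Let $N$ be a contraction of $M$ with $g(N)\ge g(M)$ and with as few elements as possible. It is nonempty because $g(M)>0$, and it has no loops. From now on, $W$ and $\nu$ refer to $N$.

The forms of $N/e$ are the restrictions of the forms $B_x$ to the hyperplane $W_e=\{u\in W:u_e=0\}$. Since $K$ is infinite, we can choose $x$ so that $B_x$ has maximum rank on $W$ and on every $W_e$ simultaneously. Let $R$ be the radical of $B_x$ on $W$. Then
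$$2g(N)=r(N)+\dim R .$$

If $R\subseteq W_e$, then $B_x$ has rank $2\nu-2$ on $W_e$. This gives $g(N/e)=g(N)$, contrary to minimality. So every coordinate is a nonzero linear functional on $R$.

**Step 3: bounding $\dim R$.** Every form $B_y$ vanishes on $R\times R$. To see this, suppose that $B_y(u,v)\ne0$ for some $u,v\in R$, and let $U$ be a complement of $R$ in $W$. On $U\oplus\langle u,v\rangle$, the determinant of $B_x+tB_y$ is
$$t^2\det(B_x|_U)\,B_y(u,v)^2+O(t^3).$$
This is nonzero for some $t\in K$, contradicting the maximality of the rank.

Apply this with $y$ a triangle. It follows that the coordinates of any two elements of a triangle are proportional on $R$. The same holds for parallel elements.

Within a connected component of $N$, any two elements are linked by a chain of intersecting circuits of size at most three, since these circuits generate the cycle space. So all coordinates in one component are proportional on $R$. If $N$ has components $N^{(1)},\dots,N^{(k)}$, we conclude that $\dim R\le k$.

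Each component has positive rank. By (1) and Lemma 5,
$$2\eta(M)\le 2g(N)\le\sum_{i=1}^k\bigl(r(N^{(i)})+1\bigr)\le4.9\,\mu(N)-k\le4.9\,\mu(M)-1. \qquad ∎$$

## 7. Proof of Theorem 4

We adapt the Gaussian wave construction of Csóka, Gerencsér, Harangi and Virág [2]. They obtained the constant $\frac3{4\pi}\arccos\frac56$ for the problem of making a cubic graph of large girth bipartite. We need the corresponding bound for every signing of the graph.

Let $k\ge2$. Let $G$ be a connected bipartite cubic graph with $n$ vertices, parts $A$ and $B$, and girth greater than $2k+3$. For example, take a component of the bipartite double cover of a cubic graph of large girth. A connected bipartite cubic graph is $2$-connected, so $M=M^*(G)$ is connected, and
$$\eta(M)\ge r(M)/2>n/4 .$$

Let $J$ be a maximum join of $M$. Put $\sigma(e)=-1$ for $e\in J$, and $\sigma(e)=1$ otherwise. For any $s\in\{\pm1\}^{V(G)}$, call an edge $uv$ *bad* if $s_u\sigma(uv)s_v=-1$. The bad edges form the symmetric difference of $J$ with a cut, so there are at least $|J|$ of them. We construct a random $s$ with few bad edges.

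For vertices $u,v$ at distance at most $k+1$, let $\sigma(u,v)$ be the product of the signs along the unique shortest path between them. Take independent standard Gaussian variables $\xi_u$, $u\in V(G)$. For $a\in A$, set
$$X_a=\sum_{u:\ \operatorname{dist}(u,a)\le k}2^{-\operatorname{dist}(u,a)/2}\,\sigma(u,a)\,\xi_u,\qquad s_a=\operatorname{sgn}X_a .$$
For $b\in B$, let $s_b$ be the majority of the three signs $\sigma(ab)s_a$, where $a$ ranges over the neighbours of $b$.

There is no bad edge at $b$ if these three signs agree, and exactly one otherwise. So the number of bad edges at $b$ is half the number of disagreeing pairs among the three signs.

The ball of radius $k+1$ about $b$ induces a tree, and $\sigma(ab)\sigma(u,a)=\sigma(u,b)$ in that ball. Therefore the joint law of the three variables $\sigma(ab)X_a$ does not depend on $\sigma$. Each has variance $1+3k/2$.

For two neighbours $a,a'$ of $b$, the covariance is
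$$2\cdot\frac{k-1}2+\frac12+\frac{k-1}4=\frac{5k-3}4 .$$
The three terms come from the two branches through $a$ and $a'$, from the vertex $b$, and from the third branch. The correlation is thus $\rho_k=(5k-3)/(6k+4)$.

Two centred jointly Gaussian variables with correlation $\rho$ have different signs with probability $\arccos(\rho)/\pi$. Summing over the $n/2$ vertices of $B$ gives
$$\mu(M)=|J|\le\frac{3n}{4\pi}\arccos\rho_k .$$
Hence $\eta(M)/\mu(M)>\pi/(3\arccos\rho_k)$. Since $\rho_k\to5/6$, the theorem follows. ∎

The same graphs show that the coefficient $4.9$ in (1) cannot be replaced by $3.57$.

**Remark (heuristic, not used above).** The cavity method [7] predicts that a randomly signed random cubic graph has about $0.114\,n$ bad edges under its best switching. If the worst signing behaves in the same way, then $\eta/\mu$ is about $2.19$ for these graphs. This suggests that $\eta\le2\mu$ is false, but I have not proved it.
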